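\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{locallemma}{Local Lemma}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Ex}{\mathop{\bf E\/}}
\newcommand{\cC}{\mathcal{C}}

\title{Coloring sparse hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $k$-uniform hypergraph of maximum degree $\Delta$, where $k \geq 3$ is fixed.
Cooper and Mubayi proved that $\chi(G) = O((\frac{\Delta}{\log f})^{\frac{1}{k-1}})$ provided that,
for $2 \leq l < k$, no $l$ vertices lie together in more than $\Delta^{\frac{k-l}{k-1}}/f$ edges.
We give a short proof whose only outside tool is the Local Lemma. In particular, the theorem of
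Frieze and Mubayi on linear hypergraphs, on which the original proof rests, becomes a corollary.

The same argument proves the companion theorem on hypergraphs with few triangles, in every rank.

Each color class is sampled by a local rule, and a single moment estimate shows that removing
a batch of independent samples halves the number of colors still required.
\end{abstract}

\section{Introduction}
We identify a finite hypergraph $G$ with its set of edges, and say that it has \emph{rank} $k$ if
all edge sizes lie in $\{2,\dots,k\}$. A set of vertices is \emph{independent} if it contains no edge,
and the chromatic number $\chi(G)$ is the least number of independent sets that cover $V(G)$.
We call $G$ \emph{linear} if no two edges share two vertices. Edges $e_1,e_2,e_3$ form a
\emph{triangle} if there are vertices $x_1,x_2,x_3$ such that $x_i \in e_j$ exactly when $i \neq j$.
This agrees with the definition in \cite{cm}.

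Erd\H{o}s and Lov\'asz~\cite{el} showed that $O(\Delta^{1/(k-1)})$ colors suffice for any $k$-uniform
hypergraph of maximum degree $\Delta$. Here $\Delta$ may be replaced by $\Delta/\log\Delta$ for
triangle-free graphs, by Johansson~\cite{joh}, and for linear hypergraphs with $k \geq 3$, by Frieze and
Mubayi~\cite{fm}. The latter result is the case $f = \Delta^{1/(k-1)}$ of the following theorem.

\begin{thm}[Cooper, Mubayi {\cite[Theorem 5]{cm}}]\label{main}
Fix $k \geq 3$, and let $f > 1$. Suppose that a $k$-uniform hypergraph $G$ has maximum degree
$\Delta \geq 1$ and that, for $2 \leq l \leq k-1$, no set of $l$ vertices lies in more than
$\Delta^{\frac{k-l}{k-1}}/f$ edges. Then
\[
\chi(G) = O\Big(\Big(\frac{\Delta}{\log f}\Big)^{\frac{1}{k-1}}\Big).
\]
\end{thm}

The proof in \cite{cm} splits $G$ into linear pieces, using repeated random bisection, the inequalities
of McDiarmid and Kim--Vu, and a deviation bound for transversals. The pieces are then colored by the
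nibble argument of \cite{fm}. Li and Postle~\cite{lp} obtained a second proof from the same partition
lemma and a different nibble. The recent sharper bound of Dhawan, Methuku, and Vo~\cite{dmv} for
linear hypergraphs also combines a partition with a nibble. Shorter arguments are known for the
independence number~\cite{vw} and for the fractional chromatic number~\cite{dhawan,dlmvy,yz},
but they do not produce a coloring.

In this paper, we prove Theorem \ref{main} with no partition lemma and no appeal to any of these
results. The proof also yields the other theorem of \cite{cm}. To state it, let $H$ be a hypergraph
with $v(H)$ vertices. Write $\Delta_H(G)$ for the least $D$ such that, for some $x \in V(H)$, every
vertex of $G$ plays the role of $x$ in at most $D$ copies of $H$.

\begin{thm}[\cite{aks,cm,lp}]\label{tri}
Fix $k \geq 2$. Let $G$ be a rank $k$ hypergraph in which each vertex lies in at most $\Delta_j$ edges
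of size $j$, for $2 \leq j \leq k$. Put $d = \max_j \Delta_j^{1/(j-1)}$, and let $1 < f \leq d^{3k}$.
If $\Delta_H(G) \leq d^{v(H)-1}/f$ for every rank $k$ triangle $H$, then
\[
\chi(G) = O\Big(\max_j \Big(\frac{\Delta_j}{\log f}\Big)^{\frac{1}{j-1}}\Big).
\]
\end{thm}

\noindent
This is due to Alon, Krivelevich, and Sudakov for $k=2$, to Cooper and Mubayi for $k=3$, and to
Li and Postle in general. The upper bound on $f$ is automatic if $G$ contains a triangle, and some such
bound is necessary if it does not.

We derive both theorems from one halving lemma. Define the \emph{$q$-weight} of a family
$\mathcal{F}$ of vertex sets by
\[
w_q(\mathcal{F}) = \sum_{A \in \mathcal{F}} q^{1-|A|}.
\]
For integer $q$, this is the expected number of monochromatic members of $\mathcal{F}$ in a random
$q$-coloring. (Weighted degrees of this kind appear in \cite{lp}.) Let $G_v$ be the family of edges
containing $v$, and $G_{uv}$ the family of edges containing both $u$ and $v$. A \emph{cluster} is a union
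of one, two, or three pairwise intersecting edges.

\begin{definition}
Let $q \geq f \geq 1$. A hypergraph $G$ is \emph{$(q,f)$-light} if
\begin{itemize}
\item[(L1)] $w_q(G_v) \leq \log f$ for every vertex $v$;
\item[(L2)] $w_q(G_{uv}) \leq 1/(f\sqrt{q})$ for all distinct vertices $u,v$;
\item[(L3)] each vertex $v$ can be assigned a family $\cC_v$ of clusters containing $v$, with
$w_q(\cC_v) \leq 1/f$, so that the vertex set of every triangle contains a member of $\bigcup_v \cC_v$.
\end{itemize}
\end{definition}

\begin{lemma}\label{halving}
Fix $k \geq 2$. Let $G$ be a $(q,f)$-light hypergraph of rank $k$, with $f$ sufficiently large.
Then there are $O(q)$ independent sets such that the vertices outside all of them induce a
$(q/2, f/8^k)$-light hypergraph.
\end{lemma}

Several ideas in the proof come from earlier work. The independent sets are produced by a process of
Martinsson~\cite{mart} (see also Martinsson and Steiner~\cite{ms}), which Dhawan~\cite{dhawan} adapted to
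hypergraphs. We use the version of Yu and Zhang~\cite{yz}; a similar one appears in \cite{dlmvy}.
Our Lemma \ref{process} is a weak form of their Theorem 1.1, and we give it a direct proof that avoids
their auxiliary process. Destroying short cycles by passing to a random subset goes back, for hypergraphs,
to Duke, Lefmann, and R\"odl~\cite{dlr}. For graphs, Deng, Tang, and Yang~\cite{dty} lower the maximum
degree by removing independent samples of a locally defined independent set and applying the Local Lemma;
they attribute this scheme to Bowen, M\'ath\'e, and Pikhurko.

Our contribution is to join these ideas, by letting one sparse random subset do three jobs.
It removes the triangles. It allows the sequential process to run in few parallel rounds, so that the
Local Lemma applies. Finally, it bounds the probability that two given vertices are both chosen, and this is
the only information about correlations that we need.

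\subsection{Organization}
Section \ref{secthms} deduces the two theorems from Lemma \ref{halving}; a reader interested only in
Theorem \ref{main} can skip Section \ref{sectri}. Section \ref{secconc} gives an elementary tail bound,
and Section \ref{secprocess} analyzes the random independent set. These are combined in
Section \ref{sechalving} to prove Lemma \ref{halving}.

\subsection{Notation}
Logarithms are natural. Implied constants, and the meaning of ``large,'' depend only on $k$.
We write $G[U]$ for the subhypergraph induced by $U$. Two vertices are \emph{neighbors} if some edge
contains both, and distance is measured with respect to this relation. In rank $k$, a cluster has at
most $3k$ vertices, any two of which are at distance at most $2$.

\section{Proof of Theorems \ref{main} and \ref{tri}}\label{secthms}
\subsection{Chromatic number of light hypergraphs}
The only result we quote is this special case of the Asymmetric Local Lemma.

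\begin{locallemma}[\cite{el,mr}]
Consider finitely many events in a product probability space, each determined by a specified nonempty set
of coordinates. Suppose that for each event $B$, the events sharing a coordinate with $B$, including $B$
itself, have probabilities summing to at most $1/4$. Then some outcome avoids all of the events.
\end{locallemma}

It gives the usual bound of Erd\H{o}s and Lov\'asz (compare \cite[Lemma 8]{cm}).

\begin{lemma}\label{basic}
Let $q, M \geq 1$. If $G$ has rank $k$ and $w_q(G_v) \leq M$ for all $v$, then
$\chi(G) \leq \lceil 4kMq \rceil$.
\end{lemma}
\begin{proof}
Color the vertices independently and uniformly with $r = \lceil 4kMq \rceil$ colors. An edge $e$ is
monochromatic with probability $r^{1-|e|}$. Summed over the edges that meet $e$, these probabilities
total at most $\sum_{v \in e} w_r(G_v) \leq kMq/r \leq 1/4$, so the Local Lemma applies.
\end{proof}

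\begin{prop}\label{light}
Every $(q,f)$-light hypergraph of rank $k$ has chromatic number $O(q)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{halving} for as long as the second parameter is large enough. This uses
$O(q + q/2 + q/4 + \cdots) = O(q)$ independent sets. What remains is $(q',f')$-light with $q' \leq q$
and $f' = O(1)$, so by (L1) and Lemma \ref{basic} it can be colored with $O(q)$ further colors.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $d = \Delta^{1/(k-1)}$. Lemma \ref{basic} gives $\chi(G) = O(d)$, so we may assume that $f$ is large.
Some set of $k-1$ vertices lies in an edge, so $f \leq d$. Set
\[
g = \sqrt{f} \qquad\text{and}\qquad q = d/(\log g)^{\frac{1}{k-1}},
\]
and note that $g \leq q \leq d$. By Proposition \ref{light}, it is enough to show that $G$ is
$(q,g)$-light. Conditions (L1) and (L2) hold because
\[
w_q(G_v) \leq \frac{d^{k-1}}{q^{k-1}} = \log g
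\qquad\text{and}\qquad
w_q(G_{uv}) \leq \frac{d^{k-2}}{fq^{k-1}} = \frac{\log g}{g^2 d} \leq \frac{1}{g\sqrt{q}}.
\]
For (L3), let $\cC_v$ consist of the following clusters.
\begin{itemize}
\item The sets $e \cup e'$, where $e,e' \in G_v$ share exactly $l$ vertices and $2 \leq l \leq k-1$.
These have size $2k-l$, and for each $l$ there are at most $d^{k-1}\binom{k-1}{l-1}d^{k-l}/f$ of them.
\item The sets $e \cup e' \cup e''$, where $e \cap e' = \{v\}$, and $e''$ avoids $v$ and meets each of
$e,e'$ in one vertex. These have size $3k-3$, and there are at most $d^{2k-2}k^2d^{k-2}/f$ of them.
\end{itemize}
If two edges of a triangle share more than one vertex, their union is a cluster of the first kind.
Otherwise the vertex set of the triangle is a cluster of the second kind. The counts give
$w_d(\cC_v) \leq (2^k+k^2)/f$, and hence
\[
w_q(\cC_v) \leq (d/q)^{3(k-1)}\,w_d(\cC_v) \leq (\log g)^3\,\frac{2^k+k^2}{g^2} \leq \frac{1}{g}.
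\]
Thus $G$ is $(q,g)$-light. \qed

\subsection{Proof of Theorem \ref{tri}}\label{sectri}
Since $w_d(G_v) \leq k$, Lemma \ref{basic} again lets us assume that $f$ is large. Set
\[
g = f^{\frac{1}{30k}} \qquad\text{and}\qquad
q = \max_j \Big(\frac{2k\Delta_j}{\log g}\Big)^{\frac{1}{j-1}}.
\]
Then $w_q(G_v) \leq \frac12 \log g$. Also $d \geq g^{10}$, so $q \geq d/\log g \geq g^9$.

As in \cite{cm}, we turn pairs of large codegree into edges. Call a pair $uv$ \emph{heavy} if
$w_q(G_{uv}) > 1/(g\sqrt{q})$. Form $G'$ from $G$ by deleting every edge that contains a heavy pair and
then adding all heavy pairs as edges. We have $\chi(G) \leq \chi(G')$, so it is enough to show that
$G'$ is $(q,g)$-light.

Since $\sum_{u \neq v} w_q(G_{uv}) \leq k \log g$, a vertex $v$ lies in at most $kg\sqrt{q}\log g$ heavy
pairs. Each has $q$-weight $1/q$, so their total $q$-weight is at most $1/(2g)$. This gives (L1).
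If $uv$ is heavy, then $w_q(G'_{uv}) = 1/q$, and otherwise $G'_{uv} \subset G_{uv}$. This gives (L2).

For each of the $O(1)$ isomorphism types $H$ of triangle, fix a vertex $x_H$ as in the definition of
$\Delta_H(G)$. Let $\cC_v$ consist of the heavy pairs containing $v$ and, for each $H$, the vertex sets of
the copies of $H$ in $G \cap G'$ in which $v$ plays the role of $x_H$. A triangle of $G'$ either lies in
$G \cap G'$ or has a heavy pair as an edge. Since $d/q \leq \log g$,
\[
w_q(\cC_v) \leq \frac{1}{2g} + O\Big(\frac{(\log g)^{3k}}{f}\Big) \leq \frac1g,
\]
and (L3) follows. \qed

\section{A concentration result}\label{secconc}
The next lemma is a standard use of moments, in the spirit of Schmidt, Siegel, and Srinivasan~\cite{sss}.

\begin{lemma}\label{tail}
Let $s$ be a positive integer, and let $U$ be a random subset of a finite set $V$ such that
$\Pr[S \subset U] \leq \theta^{|S|}$ whenever $|S| \leq s$. Suppose that $a_u \geq 0$ for $u \in V$, and that
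$\mu > 0$ satisfies $\mu \geq \theta \sum_u a_u + s \max_u a_u$. Then
\[
\Pr\Big[\sum_{u \in U} a_u \geq 2\mu\Big] \leq 2^{-s}.
\]
\end{lemma}
\begin{proof}
We have
\[
\Ex\Big[\Big(\sum_{u \in U} a_u\Big)^s\Big]
\leq \sum_{u_1,\dots,u_s \in V} a_{u_1}\cdots a_{u_s}\,\theta^{|\{u_1,\dots,u_s\}|} \leq \mu^s.
\]
For the last step, sum over $u_s, u_{s-1}, \dots, u_1$ in turn. Each sum contributes a factor of at most
$\mu$: at most $s\max_u a_u$ from repeats of an earlier vertex, and at most $\theta\sum_u a_u$ from
new vertices. Now apply Markov's inequality.
\end{proof}

\section{Random independent sets}\label{secprocess}
We would like to scan the vertices in order and select each with probability about $p$, without ever
completing an edge. A vertex that would complete an edge must be skipped. To compensate, we raise
the rate at which a vertex is selected each time it escapes this risk, so that its expected rate stays
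equal to $p$. We lose only when a rate becomes too large to serve as a probability, and
triangle-freeness keeps this loss small.

Here is the process, from \cite{mart,yz}. Let $G$ be a hypergraph of rank $k$ with linearly ordered
vertices, let $0<p<1$, and let $\xi_v$, $v \in V(G)$, be independent and uniform in $[0,1]$.
We build a set $I$, writing $X_v$ for the indicator of $v \in I$. Say that $u$ \emph{threatens} $v$ if some
edge has $v$ as its last vertex, $u$ as its second to last vertex, and all of its other vertices in $I$.
Let $N(v)$ be the set of vertices that threaten $v$. On reaching $v$, define
\[
\lambda_v = p \prod_{u \in N(v)} Y_u, \qquad\text{where } Y_u = (1-X_u)\exp(\lambda_u),
\]
and put $v$ in $I$ if $\xi_v < 1-\exp(-\lambda_v)$.

If $v$ is the last vertex of an edge whose other vertices are all in $I$, then $\lambda_v = 0$ and
$v \notin I$. Thus $I$ is independent.

\begin{lemma}[cf.\ Yu, Zhang {\cite[Theorem 1.1]{yz}}]\label{process}
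If $G$ is triangle-free, then for every vertex $v$,
\[
\Pr[v \in I] \geq \frac12\Big(p - \frac{1}{\log(1/p)}\sum_{e \in G_v} p^{|e|}\Big).
\]
\end{lemma}
\begin{proof}
Put $Z_z = X_z/\lambda_z$, with $Z_z = 0$ if $\lambda_z = 0$, so that $X_z = \lambda_z Z_z$.
The choices made before we reach a vertex $z$ determine both $\lambda_z$ and the set of vertices that $z$
threatens. Conditioned on these choices, $Y_z$ has mean $1$ and $Z_z$ has mean at most $1$.
Taking conditional expectations one vertex at a time, from last to first, we get $\Ex[\lambda_v] = p$.

Now let $e$ be an edge whose last two vertices are $u < v$, and let $S = e - \{u,v\}$. We claim that
\begin{equation}\label{edge}
\Ex\Big[\lambda_v \lambda_u \prod_{z \in S} X_z\Big] \leq p^{|e|}.
\end{equation}
Let $n_z$ be the number of vertices of $e$ that $z$ threatens. Expanding the rate of each vertex of $e$ gives
\[
\lambda_v \lambda_u \prod_{z \in S} X_z
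= p^{|e|} \prod_{z \in S} Z_z Y_z^{n_z} \prod_{z \in V(G)-S} Y_z^{n_z}.
\]
For $z \in S$, the factor $Z_zY_z^{n_z}$ is at most $Z_z$, because $Z_zY_z = 0$.
For $z \notin S$, we have $n_z \leq 1$. This is clear for $z \in \{u,v\}$, so suppose that $z \notin e$
threatens distinct $a,b \in e$, through edges $e_a$ and $e_b$. The only vertex of $e_a$ after $z$ is $a$,
so $b \notin e_a$, and likewise $a \notin e_b$. Then $e,e_a,e_b$ form a triangle, a contradiction.
Hence the factor belonging to each vertex $z$ has conditional mean at most $1$, and \eqref{edge} follows
by the same successive conditioning.

Let $L = \sum_{u \in N(v)} \lambda_u$. Summing \eqref{edge} over the edges whose last vertex is $v$
gives $\Ex[\lambda_v L] \leq \sum_{e \in G_v} p^{|e|}$. Finally,
\[
1-\exp(-\lambda_v) \geq \frac{\lambda_v}{2}\Big(1 - \frac{L}{\log(1/p)}\Big).
\]
Indeed, if $\lambda_v \leq 1$, then the left side is at least $\lambda_v/2$. If $\lambda_v > 1$, then
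the right side is negative, since $\lambda_v \leq p\exp(L)$. Taking expectations proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{halving}}\label{sechalving}
In step 1, we construct a random independent set that contains each vertex with probability
$\Omega(1/q)$ and is determined locally. In step 2, we remove $O(q)$ independent copies of it.
Recall that $q \geq f$ and that $f$ is large. Set
\[
K = f^{\frac{1}{4k}}, \qquad \rho = \frac{K}{q}, \qquad p = \frac{1}{16kK}, \qquad
T = \lceil f^{1/3} \rceil.
\]

\subsection{Step 1: one color}
Give each vertex $v$ a \emph{label} with three parts: a bit that makes $v$ \emph{active} with probability
$\rho$, a uniform \emph{time} in $\{1,\dots,T\}$, and a uniform $\xi_v \in [0,1]$. All these choices are
independent. Call a set active if all of its vertices are. Let $R$ be the set of active vertices $v$ such that
\begin{itemize}
\item no member of $\cC_v$ is active, and
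\item no active edge contains both $v$ and another vertex with the same time as $v$.
\end{itemize}
By (L3), $G[R]$ is triangle-free, and neighbors in $G[R]$ have different times. Order $R$ by time, breaking
ties in any fixed way, and let $I$ be the independent set produced by the process of
Section \ref{secprocess} on $G[R]$.

Given that $v$ is active, a set $A$ containing $v$ is active with probability $K^{|A|-1}q^{1-|A|}$.
So by (L3) and (L1),
\[
\Pr[v \notin R \mid v \text{ active}]
\leq K^{3k}w_q(\cC_v) + \frac{k}{T}K^k w_q(G_v)
\leq f^{-1/4} + kf^{-1/12}\log f \leq \frac12.
\]
Thus $\Pr[v \in R] \geq \rho/2$, while $\Pr[e \subset R] \leq \rho^{|e|}$ for every edge $e$.
Since $p\rho = 1/(16kq)$,
\[
\sum_{e \in G_v}(p\rho)^{|e|} = p\rho\, w_{16kq}(G_v) \leq p\rho\,\frac{\log f}{16k}
\leq \frac{p\rho}{4}\log(1/p).
\]
Apply Lemma \ref{process} conditionally on the bits and times, and then average. This gives
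\begin{equation}\label{single}
\Pr[v \in I] \geq \frac12\Big(\frac{p\rho}{2} - \frac{p\rho}{4}\Big) = \frac{1}{128kq} =: \alpha.
\end{equation}
All vertices of $I$ are active, so for $u \neq v$ we also have
\begin{equation}\label{pair}
\Pr[u,v \in I] \leq \rho^2 \leq q^{-7/4}.
\end{equation}

We next check that $I$ is determined locally. Whether a vertex lies in $R$ depends only on the labels
within distance $2$ of it in $G$. So the labels within distance $3$ of $v$ determine the edges of $G[R]$
containing $v$, and the order on each of them. To compute $\lambda_v$ and $X_v$, we need in addition only
$\lambda_u$ and $X_u$ for the neighbors $u$ of $v$ in $G[R]$ that have strictly smaller time.
By induction on $t$, if $v \in R$ has time $t$, then $\lambda_v$ and $X_v$ can be computed from the labels
within distance $t+2$ of $v$. Hence the event $v \in I$ is determined by the labels within distance $T+2$ of $v$.

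\subsection{Step 2: many colors}
Set
\[
\theta = \frac{1}{k2^{k+2}}, \qquad s = \lfloor \sqrt{q} \rfloor, \qquad
m = \Big\lceil \frac{2}{\alpha}\log\frac{1}{\theta} \Big\rceil = O(q).
\]
Take $m$ independent copies of $I$, each sampled on all of $G$, and let $U$ be the set of vertices that lie
in none of them. For a set $S$ of at most $s$ vertices, inclusion--exclusion with \eqref{single} and
\eqref{pair} gives
\[
\Pr[S \cap I \neq \emptyset] \geq |S|\alpha - \binom{|S|}{2}q^{-7/4}
\geq |S|(\alpha - q^{-5/4}) \geq |S|\alpha/2.
\]
Therefore $\Pr[S \subset U] \leq \exp(-m|S|\alpha/2) \leq \theta^{|S|}$.

For each vertex $v$, let $B_v$ be the event
\[
\sum_{u \in U - \{v\}} w_q(G_{uv}) \geq 2^{-k}\log f.
\]
Put $a_u = w_q(G_{uv})$ for $u \neq v$, and $a_v = 0$. Then $\theta\sum_u a_u \leq 2^{-k-2}\log f$ by (L1),
and $s\max_u a_u \leq 1$ by (L2). So Lemma \ref{tail} applies with $\mu = 2^{-k-1}\log f$, and
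$\Pr[B_v] \leq 2^{-s}$.

The event $B_v$ is determined by the labels, in all $m$ copies, of the vertices within distance $T+3$ of $v$.
By (L1), each vertex has at most $kq^{k-1}\log f \leq q^k - 1$ neighbors, so $B_v$ shares a label with at most
$q^{k(2T+6)}$ events, itself included. As $T \leq q^{1/3}+1$ and $q$ is large,
\[
q^{k(2T+6)}\,2^{-s} \leq 1/4.
\]
By the Local Lemma, we can fix an outcome in which no $B_v$ occurs.

It remains to see that $G[U]$ is $(q/2, f/8^k)$-light. Certainly $q/2 \geq f/8^k \geq 1$.
Each edge of $G[U]$ containing $v$ belongs to $G_{uv}$ for some $u \in U - \{v\}$, so
\[
w_{q/2}(G[U]_v) \leq 2^{k-1}\sum_{u \in U - \{v\}} w_q(G_{uv}) \leq \tfrac12\log f \leq \log(f/8^k),
\]
which is (L1). Halving $q$ multiplies the weight of an edge or a cluster by at most $8^k$.
Hence (L2) is inherited from $G$, and so is (L3), once we keep only those members of each $\cC_v$ that lie
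inside $U$. \qed

\end{document}
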